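\documentclass[11pt, reqno]{amsart}

\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ulMap}{\underline{Map}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Cat}{\mathrm{Cat}_{\bk}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rH}{\mathrm{H}}

\begin{document}

\title{Hochschild cohomology and the forgetful functor}
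\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Perry's formula for the Hochschild cohomology of the
invariants of a finite group acting on a linear stable $\infty$-category.
The proof computes the endomorphisms of the forgetful functor and then takes
invariants. It uses no coinvariants, norm functor, Ind-completion, or compact
objects. It also determines the product, and it needs the order of the group to be
invertible only in order to apply Maschke's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bk$ be a field, and let $\cC$ be a $\bk$-linear category in the enhanced
sense of \S\ref{section-linear}, for instance the perfect complexes on a variety.
Write $\Hom^\bullet(F,F')$ for the graded vector space of derived natural
transformations between two functors. Each endofunctor $\phi$ of $\cC$ then has a
Hochschild cohomology
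\[
\HH^\bullet(\cC,\phi)=\Hom^\bullet(\id_{\cC},\phi),
\]
and $\phi=\id_{\cC}$ gives the graded algebra $\HH^\bullet(\cC)$.

Suppose a finite group $G$ acts on $\cC$ through autoequivalences $\phi_g$, with
category of invariants $\cC^G$. The subject of this note is the following result of
Perry \cite[Theorems 1.1 and 4.4]{perry}.

\begin{theorem}
\label{theorem-intro}
If $|G|$ is invertible in $\bk$, there is a canonical isomorphism
\[
\HH^\bullet(\cC^G)\cong\Big(\bigoplus_{g\in G}\HH^\bullet(\cC,\phi_g)\Big)^G,
\]
where $G$ acts by conjugation. In particular, $\HH^\bullet(\cC)^G$ is a summand of
$\HH^\bullet(\cC^G)$ with a canonical complement.
\end{theorem}

Perry's proof describes the whole category of endofunctors of $\cC^G$, as the
$G\times G$-invariants in the endofunctors of $\cC$. Functors out of a limit are hard
to control, so he first shows that the norm functor identifies $\cC^G$ with the
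colimit $\cC_G$. This step passes to Ind-completions, exchanges limits and colimits
of presentable categories, and determines the compact objects on both sides
\cite[Proposition 3.4, Lemmas 3.5--3.7]{perry}. He then concludes by induction from
the diagonal subgroup of $G\times G$.

All of these steps can be avoided by using the limit only as a \emph{target}.
Let $p\colon\cC^G\to\cC$ be the forgetful functor, and let $\Av\colon\cC\to\cC^G$ be
the averaging functor, so that $p\Av\simeq\bigoplus_g\phi_g$. Our proof consists of
the isomorphisms
\begin{equation}
\label{outline}
\HH^\bullet(\cC^G)\cong\Hom^\bullet(p,p)^G
\qquad\text{and}\qquad
\Hom^\bullet(p,p)\cong\Hom^\bullet(\id_{\cC},p\Av).
\end{equation}
The first is the universal property of $\cC^G$ combined with Maschke's theorem.
The second, and its compatibility with $G$, are short calculations in homotopy
categories. The only construction that involves higher coherences is that of $\Av$
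and its counit. We deduce it from the contractibility of the space of coproducts of
a family of objects (Lemma~\ref{lemma-free}). No result of \cite{perry} is used.

The argument gives an isomorphism of algebras (Theorem~\ref{theorem-main}), applies
equally to presentable categories (Remark~\ref{remark-presentable}), and yields a
spectral sequence when $|G|$ is not invertible (Remark~\ref{remark-modular}).

Besides \cite{perry}, the closest earlier work is that of Ganter \cite[\S5]{ganter}.
She proves the analogous isomorphism of algebras for the center of the equivariant
objects of an ordinary linear category, and more generally in a linear $2$-category,
also by means of the forgetful and averaging functors. The algebra $A$ of
\S\ref{section-main} is the graded form of her twisted group algebra, and our map
$\theta$ is its action on equivariant objects. The calculations in that section
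should be seen as a pared-down version of her $2$-categorical method. Her theorem
concerns invariants defined by a $2$-categorical universal property, so applying it
to $\cC^G$ would require lifting linearizations from homotopy categories to coherent
ones. The argument below needs no such lifting.

The second isomorphism in \eqref{outline} is a case of the classical correspondence
of mates \cite{kelly-street}. For smash products of algebras, the formula and the
spectral sequence go back to \c{S}tefan \cite{stefan}, and products are treated by
Negron \cite{negron}. Nordstr\"om \cite{nordstrom} proves the counterpart for
Hochschild homology, using the same two functors.

\subsection*{Organization of the paper}
Conventions are fixed in \S\ref{section-linear}. In \S\ref{section-actions} we prove
one lemma on morphisms and one on objects of a category of invariants.
Theorem~\ref{theorem-intro} is deduced from them in \S\ref{section-main}.

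\section{Preliminaries on linear categories}
\label{section-linear}

\subsection{Categories and functors}
We work in the setting of \cite{perry}. Thus a \emph{$\bk$-linear category} is a
small, stable, idempotent-complete $\infty$-category on which the perfect complexes
of $\bk$-vector spaces act, exactly in each variable. Functors between such categories
are understood to be exact and $\bk$-linear. Two objects $X,Y$ have a mapping complex
$\ulMap(X,Y)$, whose cohomology we denote by $\Hom^\bullet(X,Y)$.

We use the following foundational facts; see \cite{HTT} for $\infty$-categories and
\cite[\S4]{HSS} for the linear theory.
\begin{itemize}
\item The $\infty$-category $\Cat$ of $\bk$-linear categories has limits, which are
computed on underlying $\infty$-categories.
\item The functor categories $\Fun_{\bk}(\cB,\cC)$ are the internal Homs of $\Cat$.
In particular, $\Fun_{\bk}(\cB,-)$ is a right adjoint and preserves limits.
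\item A mapping space in a limit of $\infty$-categories is the limit of the
corresponding mapping spaces. In $\Cat$ the same holds for mapping complexes.
\end{itemize}

\subsection{Natural transformations}
Juxtaposition denotes composition of functors, or of a functor with a natural
transformation. The symbol $\circ$ is reserved for composition of morphisms. Let
$a\in\Hom^\bullet(F,F')$ and $u\in\Hom^0(H,H')$, where $F,F'$ can be composed with
$H,H'$. Since composition of functors is a bifunctor, we have the \emph{interchange law}
\begin{equation}
\label{interchange}
(aH')\circ(Fu)=(F'u)\circ(aH).
\end{equation}
No sign appears, because $u$ has degree zero.

\section{Group actions and their invariants}
\label{section-actions}

An action of a finite group $G$ on an object $\cD$ of some $\infty$-category is a
functor out of $BG$ with value $\cD$, and $\cD^G$ is the limit of this functor.
When $\cD$ is itself an $\infty$-category, the action provides autoequivalences
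$\phi_g$ and coherent identifications $\phi_1\simeq\id$ and
$\phi_g\phi_h\simeq\phi_{gh}$, which we suppress. The limit cone provides the
forgetful functor $p\colon\cD^G\to\cD$ and equivalences $m_g\colon\phi_gp\to p$
satisfying, up to homotopy,
\begin{equation}
\label{cocycle}
m_1=\id,\qquad m_{gh}=m_g\circ(\phi_gm_h).
\end{equation}

\subsection{Morphisms}
Let $\cD$ be $\bk$-linear and let $Y,Z\in\cD^G$. The complex $\ulMap(pY,pZ)$ carries
a $G$-action. On a class $c\in\Hom^\bullet(pY,pZ)$, it is determined by
\begin{equation}
\label{action-hom}
(h\cdot c)\circ m_h(Y)=m_h(Z)\circ\phi_h(c).
\end{equation}

\begin{lemma}
\label{lemma-maschke}
If $|G|$ is invertible in $\bk$, then $p$ induces an isomorphism
\[
\Hom^\bullet(Y,Z)\cong\Hom^\bullet(pY,pZ)^G.
\]
\end{lemma}

\begin{proof}
The description of mapping complexes in a limit gives
\begin{equation}
\label{map-invariants}
\ulMap(Y,Z)\simeq\ulMap(pY,pZ)^G=\mathrm{RHom}_{\bk[G]}\big(\bk,\ulMap(pY,pZ)\big).
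\end{equation}
By Maschke's theorem $\bk$ is a projective $\bk[G]$-module, so
$\mathrm{RHom}_{\bk[G]}(\bk,-)$ commutes with taking cohomology.
\end{proof}

\subsection{Free objects}
Now let $\cD$ be any $\infty$-category with finite coproducts and a $G$-action, and
fix $X\in\cD$. Let $\cK$ be the comma $\infty$-category of pairs $(Y,\eta)$, where
$Y\in\cD^G$ and $\eta\colon X\to pY$.

\begin{definition}
A pair $(Y,\eta)$ is \emph{free on $X$} if the morphisms
\begin{equation}
\label{cocone}
m_g(Y)\circ\phi_g(\eta)\colon\phi_gX\longrightarrow pY,\qquad g\in G,
\end{equation}
exhibit $pY$ as the coproduct of the objects $\phi_gX$.
\end{definition}

The next lemma is a form of the familiar adjunction between averaging and forgetting
(compare \cite[Lemma 3.8]{elagin} and \cite[Lemma 3.3]{perry}). We include a proof.

\begin{lemma}
\label{lemma-free}
There exists a free pair on $X$, and every free pair is initial in $\cK$.
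\end{lemma}

\begin{proof}
Let $G$ act on $\cD'=\Fun(G,\cD)$ through both $G$ and $\cD$, so that $h$ sends a
family $(X_g)_g$ to $(\phi_hX_{h^{-1}g})_g$. The diagonal $\delta\colon\cD\to\cD'$ is
equivariant. As $G$ permutes the factors of $\cD'$ simply transitively, projection to
the factor $g=1$ exhibits $\cD'$ as the right Kan extension of $\cD$ along
$*\to BG$. This projection therefore induces an equivalence $(\cD')^G\simeq\cD$,
under which $\delta^G$ becomes $p$. The object $X'\in(\cD')^G$ corresponding to $X$
has underlying family $(\phi_gX)_g$.

The $\infty$-category $\cQ$ of cocones under this family is the limit of the
$G$-equivariant diagram
\[
*\xrightarrow{\ X'\ }\cD'\xleftarrow{\ \text{source}\ }\Fun(\Delta^1,\cD')
\xrightarrow{\ \text{target}\ }\cD'\xleftarrow{\ \delta\ }\cD .
\]
Taking invariants term by term gives the diagram that defines $\cK$, so
$\cQ^G\simeq\cK$. The forgetful functor $\cK\to\cQ$ sends $(Y,\eta)$ to the
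cocone~\eqref{cocone}. Indeed, a morphism $X'\to\delta^GY$ commutes with the $m_g$,
so if its component at $1$ is $\eta$, then its component at $g$ is
$m_g(Y)\circ\phi_g(\eta)$. Hence a pair is free exactly when its image in $\cQ$ is initial.

Since coproducts exist, the initial objects of $\cQ$ form a contractible space
\cite[Proposition 1.2.12.9]{HTT}, and $G$ preserves this space. A limit of
contractible spaces is contractible, so there is an invariant point, that is, a free
pair. Likewise, a mapping space in $\cK$ out of a free pair is the space of
invariants of a contractible mapping space in $\cQ$, and so is contractible.
\end{proof}

\section{Hochschild cohomology of the invariants}
\label{section-main}

From now on $\cC$ is a $\bk$-linear category with a $G$-action, and $\phi_g$, $p$,
$m_g$ refer to this action. For any $\cB\in\Cat$, the group acts on
$\Fun_{\bk}(\cB,\cC)$ by postcomposition, and
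\begin{equation}
\label{target}
\Fun_{\bk}(\cB,\cC^G)\simeq\Fun_{\bk}(\cB,\cC)^G .
\end{equation}
Here the forgetful functor is $F\mapsto pF$, and its structure maps are the $m_gF$.

\subsection{The twisted group algebra}
Set
\[
A=\bigoplus_{g\in G}A_g,\qquad A_g=\HH^\bullet(\cC,\phi_g).
\]
The product of $a\in A_g$ and $b\in A_h$ is $a\star b=(a\phi_h)\circ b\in A_{gh}$.
On $A_1=\HH^\bullet(\cC)$ this is the usual product. Conjugation by $\phi_h$ sends
$a\in A_g$ to $h\cdot a=\phi_ha\phi_h^{-1}\in A_{hgh^{-1}}$, which is the unique class with
\begin{equation}
\label{conjugation}
(h\cdot a)\phi_h=\phi_ha .
\end{equation}
The algebra $\Hom^\bullet(p,p)$ also has a $G$-action, given by \eqref{action-hom}
and \eqref{target} for $\cB=\cC^G$ and $Y=Z=\id_{\cC^G}$. We compare the two by the linear map
\[
\theta\colon A\to\Hom^\bullet(p,p),\qquad
\theta(a)=m_g\circ(ap)\quad\text{for }a\in A_g .
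\]

\subsection{The main theorem}
The following is the precise form of Theorem~\ref{theorem-intro}.

\begin{theorem}
\label{theorem-main}
Let a finite group $G$ act on a $\bk$-linear category $\cC$, and assume that $|G|$ is
invertible in $\bk$. Then there is an isomorphism of graded algebras
\[
\HH^\bullet(\cC^G)\xrightarrow{\ \sim\ }A^G,
\]
which sends $z$ to the unique $a\in A$ with $pz=\theta(a)$.
\end{theorem}

\begin{remark}
The decomposition $A=A_1\oplus\bigoplus_{g\neq1}A_g$ is $G$-stable, and $A_1$ is a
subalgebra. Thus $\HH^\bullet(\cC)^G$ is a subalgebra of $\HH^\bullet(\cC^G)$, with
complement $(\bigoplus_{g\neq1}A_g)^G$. The splitting is canonical, since $\theta$
involves no choices.
\end{remark}

The theorem rests on one computation, valid in every characteristic.

\begin{lemma}
\label{lemma-theta}
The map $\theta$ is a $G$-equivariant isomorphism of graded algebras.
\end{lemma}

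\begin{proof}
By \eqref{target} and Lemma~\ref{lemma-free}, there is a free pair $(\Av,\eta)$ on
$\id_{\cC}\in\Fun_{\bk}(\cC,\cC)$. This means that $\Av\colon\cC\to\cC^G$ is a functor,
$\eta\colon\id_{\cC}\to p\Av$ is a transformation, and the maps
\[
j_g=(m_g\Av)\circ(\phi_g\eta)\colon\phi_g\to p\Av
\]
identify $p\Av$ with $\bigoplus_g\phi_g$. Precomposition with $p$ preserves finite
sums, so $(\Av\,p,\eta p)$ is free on $p\in\Fun_{\bk}(\cC^G,\cC)$. By
Lemma~\ref{lemma-free} it maps to the pair $(\id_{\cC^G},\id_p)$. In other words,
there is $\epsilon\colon\Av\,p\to\id_{\cC^G}$ with $(p\epsilon)\circ(\eta p)=\id_p$.

Define $\psi\colon\Hom^\bullet(p,p)\to\Hom^\bullet(\id_{\cC},p\Av)$ by
$\psi(c)=(c\Av)\circ\eta$. For $c\in\Hom^\bullet(p,p)$ and $a\in A_g$, the interchange
law \eqref{interchange} gives
\begin{gather*}
(p\epsilon)\circ(\psi(c)p)=(p\epsilon)\circ(c\Av\,p)\circ(\eta p)
=c\circ(p\epsilon)\circ(\eta p)=c,\\
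\psi(\theta(a))=(m_g\Av)\circ(ap\Av)\circ\eta
=(m_g\Av)\circ(\phi_g\eta)\circ a=j_g\circ a .
\end{gather*}
By the first line $\psi$ is injective, and by the second $\psi\theta$ is bijective.
Hence $\theta$ is bijective.

Next, \eqref{interchange} and \eqref{cocycle} give, for $a\in A_g$ and $h\in G$,
\begin{equation}
\label{key}
\theta(a)\circ m_h=m_g\circ(\phi_gm_h)\circ(a\phi_hp)=m_{gh}\circ(a\phi_hp).
\end{equation}
Composing with $bp$ for $b\in A_h$ yields $\theta(a)\circ\theta(b)=\theta(a\star b)$,
and clearly $\theta(1)=\id_p$. Finally, apply \eqref{key} to $h\cdot a\in A_{hgh^{-1}}$
and use \eqref{conjugation} and \eqref{cocycle}:
\[
\theta(h\cdot a)\circ m_h=m_{hg}\circ(\phi_hap)
=m_h\circ(\phi_hm_g)\circ(\phi_hap)=m_h\circ(\phi_h\theta(a)).
\]
By \eqref{action-hom}, this says that $\theta(h\cdot a)=h\cdot\theta(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem-main}}]
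Apply Lemma~\ref{lemma-maschke} to $\cD=\Fun_{\bk}(\cC^G,\cC)$ and $Y=Z=\id_{\cC^G}$,
using \eqref{target}. It shows that the algebra homomorphism $z\mapsto pz$ is an
isomorphism from $\HH^\bullet(\cC^G)$ onto $\Hom^\bullet(p,p)^G$. By
Lemma~\ref{lemma-theta}, $\theta$ identifies the latter with $A^G$.
\end{proof}

We close with two extensions that need no further argument.

\begin{remark}
\label{remark-presentable}
The three facts listed in \S\ref{section-linear} also hold for presentable
$\bk$-linear categories and colimit-preserving $\bk$-linear functors. The proof above
therefore establishes Theorem~\ref{theorem-main} in that setting too, which recovers
\cite[Remark 4.6]{perry}.
\end{remark}

\begin{remark}
\label{remark-modular}
In any characteristic, \eqref{map-invariants} identifies the complex
$\ulMap(\id_{\cC^G},\id_{\cC^G})$ with $\ulMap(p,p)^G$, and Lemma~\ref{lemma-theta}
identifies the cohomology of $\ulMap(p,p)$ with the graded $G$-module $A$. So there
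is a spectral sequence
\[
E_2^{i,j}=\rH^i\Big(G,\bigoplus_{g\in G}\HH^j(\cC,\phi_g)\Big)
\Longrightarrow\HH^{i+j}(\cC^G),
\]
which converges whenever $A$ is bounded below. By contrast, the norm functor can fail
to be an equivalence when the characteristic divides $|G|$. For the trivial action on
$\mathrm{Perf}(\bk)$, it is the proper inclusion of $\mathrm{Perf}(\bk[G])$ into the
bounded derived category of finite-dimensional $\bk[G]$-modules.
\end{remark}

\begin{thebibliography}{9}

\bibitem{elagin}
Alexey Elagin, \emph{On equivariant triangulated categories}, arXiv:1403.7027.

\bibitem{ganter}
Nora Ganter, \emph{Inner products of 2-representations}, Adv. Math. \textbf{285}
(2015), 301--351, arXiv:1110.1711.

\bibitem{HSS}
Marc Hoyois, Sarah Scherotzke, and Nicol\`o Sibilla, \emph{Higher traces,
noncommutative motives, and the categorified Chern character}, Adv. Math.
\textbf{309} (2017), 97--154.

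\bibitem{kelly-street}
G.~M. Kelly and Ross Street, \emph{Review of the elements of $2$-categories},
Category Seminar, Lecture Notes in Math., vol. 420, Springer, 1974, pp.~75--103.

\bibitem{HTT}
Jacob Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies, vol. 170,
Princeton University Press, 2009.

\bibitem{negron}
Cris Negron, \emph{Spectral sequences for the cohomology rings of a smash product},
arXiv:1401.3551.

\bibitem{nordstrom}
Ville Nordstr\"om, \emph{Finite group actions on dg categories and Hochschild
homology}, arXiv:2406.13866.

\bibitem{perry}
Alexander Perry, \emph{Hochschild cohomology and group actions}, Math. Z.
\textbf{297} (2021), 1273--1292, arXiv:1807.09268.

\bibitem{stefan}
Drago\c{s} \c{S}tefan, \emph{Hochschild cohomology on Hopf Galois extensions},
J. Pure Appl. Algebra \textbf{103} (1995), 221--233.

\end{thebibliography}

\end{document}
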